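\documentstyle[aps]{revtex}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\lag}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cO}{{\cal O}}
\def\p{\partial}
\def\d{{\rm d}}
\def\eq#1{Eq.~(\ref{eq:#1})}
\begin{document}
\title{Electromagnetic Shocks of Either Polarization in Strong Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study plane waves in a magnetized vacuum governed by the full one-loop Lagrangian, retaining both polarizations and their coupling. The mode that has no quadratic nonlinearity forms shocks through a cubic one. We calculate its opacity to shocking and prove that the coefficient is nonzero for all oblique or perpendicular fields up to $10^{250}$ times the critical value. This opacity grows linearly with a supercritical field, while that of the other mode, which we correct, declines. We reduce the jump conditions exactly to one equation for each mode. Finally, we prove that every small localized plane pulse breaks, and find the breaking time of a pulse in the more weakly nonlinear mode.
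\end{abstract}

\section{Introduction}

Vacuum polarization makes the speed of a wave in a strong magnetic field depend on its amplitude, which may affect the transport of energy near neutron stars. Lutzky and Toll \cite{Lutz59} and Zheleznyakov and Fabrikant \cite{Zhel82} obtained shocks from the weak-field form of the effective Lagrangian \cite{Heis36,Weis36,Schw51}, and Bialynicka-Birula \cite{Bial81} treated harmonic generation with the complete form. (For these three studies we rely on the accounts in Refs.~\cite{Heyl98,Bohl15}.) Heyl and Hernquist \cite{Heyl98,Heyl99} gave an opacity to shocking at arbitrary field strength for the $\|$ mode, whose magnetic vector lies in the plane of the external field and the direction of travel. They followed one polarization to first order in its amplitude, and at that order the $\perp$ mode does not steepen.

B\"ohl, King and Ruhl \cite{Bohl15} found a Kerr-like shock in the second polarization for a weak crossed field, using the four- and six-photon vertices. Kadlecov\'a, Korn and Bulanov \cite{Kadl19} and Pe\~nafiel, Veneros and Urquidi \cite{Pena26} constructed simple waves of one polarization in weak-field and model Lagrangians. For general small pulses, John \cite{John74} and Christodoulou and Perez \cite{Chri16} proved breaking when every mode is genuinely nonlinear, a condition that the $\perp$ mode violates. Li, Zhou and Kong \cite{Li97} allowed degenerate modes, but their upper bound on the lifespan requires the data to excite a least degenerate mode at leading order. A $\perp$ pulse does not do so.

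In this paper, we treat the coupled modes without expanding in the external field or the fine-structure constant. We obtain the opacity of the $\perp$ mode and the shock adiabats of both modes, and we prove the inequalities that fix the direction of steepening. We then show that no small localized plane pulse of any polarization remains smooth. To our knowledge these results are new. We also remove a spurious term from the $\|$ opacity of Ref.~\cite{Heyl98}.

\section{Deriving the Characteristics}
\label{sec:char}

We measure fields in units of $B_k=m^2c^3/e\hbar$, use rationalized units and set $c=1$. The Lagrangian $\lag$ depends on
\be
\cF=\frac12\left(|{\bf B}|^2-|{\bf E}|^2\right),\qquad \cG={\bf E}\cdot{\bf B},
\ee
and is even in $\cG$. With $h=-\lag_\cF$, $g=\lag_\cG/\cG$ and $\zeta=g/h$, the constitutive relations are
\be
{\bf D}=h({\bf E}+\zeta\cG{\bf B}),\qquad {\bf H}=h({\bf B}-\zeta\cG{\bf E}).
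\ee
The waves depend on $y$ and $t$. The external field is $\bar{\bf B}=(b,\beta,0)$, with $b=\xi\sin\theta>0$ and $\beta=\xi\cos\theta$. Maxwell's equations give $B_y=\beta$, $D_y=0$ and
\be
\p_tU+\p_y(E_z,H_x,-E_x,-H_z)=0,\qquad U=(B_x,D_z,B_z,D_x).
\label{eq:system}
\ee

From here on $h$, $g$ and $\zeta$ denote values in the background state $\bar U$. In that state we also define
\be
P=\lag_{\cF\cF},\quad T=\lag_{\cF\cF\cF},\quad M=\lag_{\cF\cG\cG},\quad N=\lag_{\cG\cG\cG\cG},
\ee
\be
\chi=1+\zeta\xi^2,\quad Z_\|=\frac Ph,\quad Z_\perp=\frac\zeta\chi,\quad
\mu=\frac{M+\zeta P}{h(Z_\perp-Z_\|)},
\ee
and
\be
\Gamma=N+6\zeta M+3\zeta^2P+3\mu(M+\zeta P).
\label{eq:Gamma}
\ee
In Sec.~\ref{sec:lag} we prove for QED that
\be
h>0,\quad g>0,\quad 0<Z_\|<Z_\perp,\quad hT+3P^2<0,\quad \Gamma>0 .
\label{eq:signs}
\ee

The first two inequalities allow us to solve for ${\bf E}$ near $\bar U$, so that the flux in \eq{system} is a smooth function of $U$. Linearizing gives $E_z=D_z/h$, $\delta H_x=(h-Pb^2)\delta B_x$, $H_z=hB_z$ and $D_x=h\chi E_x/(1+\zeta\beta^2)$. We recover the familiar speeds \cite{Bial70,Adle71},
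\be
\sigma_\|^2=1-b^2Z_\|,\qquad \sigma_\perp^2=1-b^2Z_\perp=\frac{1+\zeta\beta^2}{\chi}.
\ee
The four characteristic speeds $\lambda_1<\dots<\lambda_4$ are therefore distinct near $\bar U$. At $\bar U$ they and their eigenvectors are
\be
\lambda_{4,1}=\pm\sigma_\|,\quad r_{4,1}=(1,\pm h\sigma_\|,0,0);\qquad
\lambda_{3,2}=\pm\sigma_\perp,\quad r_{3,2}=(0,0,1,\mp h/\sigma_\perp).
\ee
In nearby states we keep the $B_x$ component of $r_{4,1}$ and the $B_z$ component of $r_{3,2}$ equal to one. Let $R_i(a)$ be the integral curve of $r_i$ with $R_i(0)=\bar U$, and let $\Lambda_i(a)=\lambda_i(R_i(a))$. The parameter $a$ is thus the magnetic field of the wave. Time reversal gives $\Lambda_1=-\Lambda_4$ and $\Lambda_2=-\Lambda_3$.

The shortest route to $\Lambda_i$ is through the jump conditions. Let a discontinuity of speed $0<V<1$ join $\bar U$ to another state, in which $h$, $g$, $\zeta$ and $\lag$ carry an asterisk. We write
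\be
X=b(B_x-b),\quad \delta\cF=\cF-\xi^2/2,\quad \rho=h/h_*,\quad Z=(1-V^2)/b^2 .
\ee
The jump conditions of \eq{system} are
\be
E_z=V(B_x-b),\quad E_x=-VB_z,\quad VD_z=H_x-hb,\quad VD_x=-H_z,
\label{eq:RH}
\ee
and $D_y=0$ gives $E_y=-\beta\zeta_*\cG$. Eliminating ${\bf E}$ from the last two conditions and from the definition of $\cG$ yields
\be
ZX=\rho-1,\qquad ZbB_z=-V\zeta_*\cG,\qquad (1+\zeta_*\beta^2)\cG=-VbB_z .
\label{eq:three}
\ee
Hence either $\cG=B_z=0$ or $Z=\zeta_*/(1+\zeta_*\xi^2)$. In both cases the definition of $\cF$ becomes
\be
2\,\delta\cF=2X+ZX^2+\zeta_*\cG^2=\frac{\rho^2-1}{Z}+\zeta_*\cG^2 .
\label{eq:dF}
\ee
The two shock adiabats are therefore
\ba
\|:&\quad& \cG=0,\qquad Z=h^2\,\frac{h_*^{-2}-h^{-2}}{2\,\delta\cF},
\label{eq:adpar}\\
\perp:&\quad& 2\,\delta\cF=\left(\frac{h^2}{h_*^2}-1\right)\left(\xi^2+\frac1{\zeta_*}\right)+\zeta_*\cG^2,
\qquad Z=\frac{\zeta_*}{1+\zeta_*\xi^2}.
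\label{eq:adperp}
\ea
These relations are exact. The angle does not appear in them, and enters the speed only through $V^2=1-b^2Z$.

We expand \eq{adpar} using $\p_\cF^2h^{-2}=2(hT+3P^2)/h^4$. With $a=B_x-b$ we find
\be
V=\sigma_\|+\frac12C_\|a+\cO(a^2),\qquad
C_\|=-\frac{b^3(hT+3P^2)}{2h^2\sigma_\|}>0 .
\label{eq:Cpar}
\ee
Because $Z_\perp\ne Z_\|$, \eq{adperp} determines $\delta\cF$ as a smooth even function of $\cG$. We substitute $h_*-h\simeq-P\delta\cF-M\cG^2/2$ and $g_*-g\simeq M\delta\cF+N\cG^2/6$ and obtain, up to terms of order $\cG^4$,
\be
\delta\cF=\frac{\mu+\zeta}{2}\cG^2,\qquad X=\frac\mu2\cG^2,\qquad
\zeta_*-\zeta=\frac{\Gamma}{6h}\cG^2 .
\label{eq:expand}
\ee
With $a=B_z$, \eq{three} gives $\cG=-ba/(\sigma_\perp\chi)+\cO(a^3)$, so that
\be
V=\sigma_\perp-\frac13C_\perp a^2+\cO(a^4),\qquad
C_\perp=\frac{b^4\,\Gamma}{4h\sigma_\perp^3\chi^4}>0 .
\label{eq:Cperp}
\ee

Lax \cite{Lax57} showed that the states joined to $\bar U$ by a weak jump of family $i$ form a smooth curve $U(a)$ that agrees with $R_i(a)$ up to $\cO(a^3)$. Differentiating the jump conditions along this curve gives $({\sf A}-V)U'=V'(U-\bar U)$, where ${\sf A}$ is the Jacobian of the flux. Applying the $i$th left eigenvector gives $\lambda_i-V=aV'[1+\cO(a)]$. Therefore
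\be
\Lambda_4(a)=\sigma_\|+C_\|a+\cO(a^2),\qquad
\Lambda_3(a)=\sigma_\perp-C_\perp a^2+\cO(a^3).
\label{eq:Lambda}
\ee
On the $\perp$ branch we also have $B_x-b\simeq\mu\cG^2/2b$, $D_z\simeq h\sigma_\perp(\mu-2\zeta\chi)\cG^2/2b$ and $D_x=-ha/\sigma_\perp+\cO(a^3)$. A $\perp$ wave thus carries a bound $\|$ component,
\be
R_3(a)=\bar U+ar_3+a^2(q_4r_4+q_1r_1)+\cO(a^3),\qquad
q_{4,1}=\frac{b}{4\sigma_\perp^2\chi^2}\left[\mu\pm\frac{\sigma_\perp}{\sigma_\|}(\mu-2\zeta\chi)\right].
\label{eq:q}
\ee

As a check, take the Born-Infeld Lagrangian $1-\sqrt{1+2\cF-\cG^2}$, for which waves do not steepen \cite{Boil70}. The combinations $hT+3P^2$, $M+\zeta P$ and $N+6\zeta M+3\zeta^2P$ all vanish, as they should.

\section{The One-Loop Lagrangian}
\label{sec:lag}

Let $\eta=\alpha/2\pi<1/800$ and $\phi(u)=\sqrt u\coth\sqrt u$. For $\cF>0$ the real part of the one-loop Lagrangian \cite{Heis36,Weis36,Schw51} is
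\be
\lag=-\cF-\eta\,{\rm Re}\int_0^{\infty e^{i\pi/4}}\frac{\d s}{s^3}e^{-s}
\left[\phi({\cal B}^2s^2)\,\phi(-{\cal E}^2s^2)-1-\frac23s^2\cF\right],
\label{eq:HE}
\ee
where ${\cal B}^2-{\cal E}^2=2\cF$ and ${\cal BE}=\cG$. The omitted imaginary part describes pair creation and is of order $e^{-\pi/|{\cal E}|}$. The ray of integration avoids all poles, so $\lag$ is smooth and may be differentiated under the integral. At $\cG=0$ we may then return to the real axis.

Put $u=2\cF s^2$ and $\upsilon={\cal E}^2s^2$, so that $\upsilon(u+\upsilon)=s^4\cG^2$. Since $\phi(-\upsilon)=1-\upsilon/3-\upsilon^2/45-\cdots$, we have
\be
\phi(u+\upsilon)\phi(-\upsilon)=\phi(u)-k_1s^4\cG^2-k_2s^8\cG^4+\cdots,
\ee
\be
k_1=\frac{\phi/3-\phi'}{u},\qquad
k_2=\frac{\phi/45+\phi'/3-\phi''/2-k_1}{u^2}.
\label{eq:kdef}
\ee
To expose the signs we use $\phi=1+2\sum u/d$. Here $\nu=n^2\pi^2$, $d=u+\nu$, and all sums run over $n\ge1$. With $\sum\nu^{-1}=1/6$ we find
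\be
k_1=2\sum\left[\left(\frac13+\frac1\nu\right)\frac1d+\frac1{d^2}\right].
\label{eq:k1}
\ee
The numerator of $k_2$ is then
\be
\frac1{45}+2\sum\left[\frac{u}{45d}-\left(\frac13+\frac1\nu\right)\frac1d
+\left(\frac\nu3-1\right)\frac1{d^2}+\frac\nu{d^3}\right].
\ee
It vanishes with its first derivative at $u=0$, so we may subtract the first two Taylor terms from each summand. After division by $u^2$ the coefficient of $1/d$ is $(15-\nu)/45\nu^2$. These coefficients sum to zero, because $\sum\nu^{-2}=1/90$. We may therefore replace $1/d$ in that term by $1/d-1/(u+15)$, which makes every term positive:
\be
k_2=2\sum\left[\frac{(\nu-15)^2}{45\nu^2(u+15)d}
+\left(\frac1{3\nu}+\frac1{\nu^2}\right)\frac1{d^2}+\frac1{\nu d^3}\right].
\label{eq:k2}
\ee

Let $\langle\,\cdot\,\rangle=\int_0^\infty(\cdot)\,e^{-s}\d s$ with $u=\xi^2s^2$. The derivatives that we need are
\be
h=1-2\eta\left\langle\frac{1/3-\phi'}{s}\right\rangle,\quad
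P=16\eta\left\langle s\sum\frac\nu{d^3}\right\rangle,\quad
T=-96\eta\left\langle s^3\sum\frac\nu{d^4}\right\rangle,
\label{eq:hPT}
\ee
\be
g=2\eta\langle sk_1\rangle,\qquad M=4\eta\langle s^3k_1'\rangle,\qquad N=24\eta\langle s^5k_2\rangle .
\label{eq:gMN}
\ee
Thus $P$, $g$ and $N$ are positive, while $T$ and $M$ are negative. (Shabad and Usov \cite{Shab11} discuss the signs of the second derivatives.) The limiting forms follow by dominated convergence:
\be
\frac{(P,T,g,M,N)}{\eta}\simeq\left\{
\begin{array}{ll}
\displaystyle\left(\frac8{45},-\frac{64}{105},\frac{14}{45},-\frac{104}{315},\frac{1216}{315}\right),&\xi\to0,\\[3ex]
\displaystyle\left(\frac2{3\xi^2},-\frac4{3\xi^4},\frac2{3\xi},-\frac2{3\xi^3},\frac{16}{15\xi^3}\right),&\xi\to\infty .
\end{array}\right.
\label{eq:limits}
\ee
The first line reproduces the standard four-, six- and eight-photon coefficients \cite{Bohl15}.

We now prove \eq{signs} for $0<\xi\le10^{250}$. The upper limit serves only to keep us below the Landau pole, where $h$ vanishes.

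First, $0\le1/3-\phi'\le\min(1/3,2u/45)$. For $\xi\ge1$ we split the integral for $h$ at $s=1/\xi$ and $s=1$ to get $h\ge1-2\eta(1+\ln\xi)/3$. Since $h$ decreases with $\xi$, we have $h>1/2$ over the whole range.

Second, dropping the factor $e^{-s}$ gives
\be
\xi^2P\le8\eta\sum\int_0^\infty\frac{\nu\,\d u}{(u+\nu)^3}=\frac{2\eta}3 .
\label{eq:Pbound}
\ee
Because $d\ge\nu$, the summand of \eq{k1} is at least $(2+\nu/3)\nu/d^3>5\nu/d^3$, so $g>5P/4$. It follows that $h(g-P)>g/10>g\xi^2P$, which is equivalent to $Z_\perp>Z_\|$.

Third, an integration by parts gives
\be
P=P_1+\frac12\xi^2|T|,\qquad P_1=8\eta\left\langle s^2\sum\frac\nu{d^3}\right\rangle .
\ee
The Cauchy-Schwarz inequality and $\sum\nu/d^2\le1/6$ give $P_1^2\le\eta|T|/9$. By \eq{Pbound}, $(\xi^2|T|/2)^2\le P\xi^2|T|/2\le\eta|T|/3$. Hence $P^2\le\eta|T|$, and $hT+3P^2\le-(h-3\eta)|T|<0$.

Last, we show that $N$ outweighs $6\zeta M$, the only negative term in \eq{Gamma}. For $n\ge2$ we have $u+15<d$, so the summand of \eq{k2} exceeds
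\be
\left(\frac1{45}-\frac1{3\nu}+\frac6{\nu^2}\right)\frac1{d^2}\ge\frac{19}{1080\,d^2}>\frac1{60\,d^2}.
\ee
For $n=1$ it exceeds $1/(3\pi^2d^2)$, which is also larger than $1/(60d^2)$. From \eq{k1}, $|k_1'|\le(4/3)\sum d^{-2}$. Setting $J_k=\langle s^k\sum d^{-2}\rangle$, we obtain $N\ge4\eta J_5/5$ and $|M|\le16\eta J_3/3$. Now with $x=\xi s$,
\be
x^3\sum\frac1{d^2}=\frac14\left(\coth x+\frac x{\sinh^2x}-\frac2x\right).
\ee
The derivative of the right side is $(x^{-2}-x\cosh x/\sinh^3x)/2$. It is positive because $\sinh^3x>x^3\cosh x$, as a comparison of Taylor coefficients shows. Thus $s^2$ and $s^3\sum d^{-2}$ both increase with $s$, and Chebyshev's integral inequality gives $J_5\ge\langle s^2\rangle J_3=2J_3$. Hence $|M|\le10N/3$. Since $\zeta<2g\le28\eta/45$, we have $6\zeta|M|<N/60$, and so
\be
\Gamma>\frac{59}{60}N>0 .
\ee
This completes the proof of \eq{signs}.

\section{The Opacity of Both Modes to Shocking}

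The simple wave $U=R_i(a)$ is an exact solution of \eq{system} whenever $\p_ta+\Lambda_i(a)\p_ya=0$. Let an antenna at $y=0$ prescribe $a(t)$. The characteristic emitted at time $t_0$ is $t=t_0+y/\Lambda_i$, and it meets its neighbor at $y=\Lambda_i^2/(\Lambda_i'\dot a)$ if this distance is positive. Following Ref.~\cite{Heyl98}, we call the inverse of the distance the opacity to shocking. By \eq{Lambda}, with relative errors of order $a$,
\be
\kappa_\|=-\frac{b^3(hT+3P^2)}{2h^2\sigma_\|^3}\,\dot a,\qquad
\kappa_\perp=-\frac{b^4\,\Gamma}{2h\sigma_\perp^5\chi^4}\,a\dot a .
\label{eq:kappa}
\ee
Neither coefficient vanishes or changes sign. A $\|$ wave breaks where the field at a fixed point is rising. A $\perp$ wave breaks where its intensity is falling, which occurs twice in each cycle.

To first order in $\eta$, which is adequate for $\eta\xi\ll1$, \eq{kappa} becomes
\ba
\kappa_\|&=&F_\|(\xi)\sin^3\theta\;\dot a,\qquad\quad F_\|=\frac12\xi^3|T|,\\
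\kappa_\perp&=&-F_\perp(\xi)\sin^4\theta\;a\dot a,\qquad
F_\perp=\frac12\xi^4\left(N+\frac{3M^2}{g-P}\right).
\label{eq:Fperp}
\ea
The term $N$ is the direct interaction of four $\perp$ photons. The other term is the cascade $\perp\perp\to\|\to\perp\perp$. It has two vertices but is still of first order in $\eta$, because the birefringence that detunes it is itself of order $\eta$. A calculation with one polarization misses the cascade, and one that stops at six photons misses $N$.

From \eq{limits} we obtain
\be
F_\|\simeq\frac{32}{105}\eta\xi^3,\quad F_\perp\simeq\frac{464}{147}\eta\xi^4\quad(\xi\ll1);\qquad
F_\|\simeq\frac{2\eta}{3\xi},\quad F_\perp\simeq\frac{8}{15}\eta\xi\quad(\xi\gg1).
\ee
In weak fields the cascade supplies 39\% of $F_\perp$, and in strong fields $N$ dominates. For sinusoids of equal frequency and amplitude $a_0$, the peak opacities are in the ratio
\be
\frac{\kappa_\perp}{\kappa_\|}\simeq\frac25\,\xi^2a_0\sin\theta\qquad(1\ll\xi\ll1/\eta).
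\ee
At $\xi=100$ and $\theta=\pi/2$, the $\perp$ mode is the first to shock once $a_0$ exceeds a few times $10^{-4}$.

In our notation the $\|$ opacity of Ref.~\cite{Heyl98} at $\theta=\pi/2$ is $-(2\xi P+\xi^3T/2)\dot a$. The term $2\xi P$ should be absent. The wave equation in that paper is $a\psi_{yy}+b\psi_{yt}+c\psi_{tt}=0$ (with $a$, $b$, $c$ as defined there). For a wave with $E=B$, the change in speed is proportional to their $a_B-b_E+c_B$, in which $\p^2\lag/\p I^2$ has the weight $48-32-16=0$. Removing the term changes the weak-field law from $\xi$ to $\xi^3$ and reverses the sign of the opacity in strong fields. The cancellation agrees with Adler's result that the box diagram does not split photons \cite{Adle71}, and with the weak-field results of Refs.~\cite{Bohl15,Kadl19}.

\section{The Physical Shock: Speed and Dissipation}

The field has energy density ${\bf E}\cdot{\bf D}-\lag$ and energy flux $S=E_zH_x-E_xH_z$. Behind a shock that advances into the background, \eq{RH} gives $V{\bf E}\cdot{\bf D}=S-VhX$. The energy lost by the field per unit area and time is therefore
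\be
S-V\left({\bf E}\cdot{\bf D}-\lag_*+\lag\right)=VW,\qquad W=\lag_*-\lag+hX .
\ee
If the background lies behind the shock, the loss is $-VW$. Along either adiabat $\d W=-h_*\d\cF+g_*\cG\,\d\cG+h\,\d X$. Using \eq{dF} and $h_*(1+ZX)=h$, we find the exact relation
\be
\d W=-\frac{h_*}2\left(X^2\,\d Z+\cG^2\,\d\zeta_*\right).
\label{eq:dW}
\ee

At $\cG=0$ the function $h^{-2}(\cF)$ is increasing and strictly concave, by \eq{signs}. In \eq{adpar}, $Z$ is proportional to the slope of a chord of this function, so it is positive and strictly decreasing in $\cF$. Consequently {\it for each $\cF>\xi^2/2$ in the range of Sec.~\ref{sec:lag} there is exactly one forward $\|$ shock into the background. Its speed lies between $\sigma_\|$ and $1$, and both its speed and its dissipation increase with its strength.} A $\|$ jump into the background that lowers $\cF$ would create energy. For weak shocks
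\be
W\simeq\frac{|hT+3P^2|}{12h}\,b^3a^3 .
\ee
By \eq{Cpar} these shocks outrun small disturbances ahead of them already at first order in $a$. Since $W\ne0$, one cannot also demand conservation of the energy of the field, as was done in Ref.~\cite{Heyl98}.

For the $\perp$ mode, Eqs.~(\ref{eq:expand}) and (\ref{eq:dW}) give
\be
W=-\frac{\Gamma}{24}\cG^4+\cO(\cG^6).
\ee
A weak $\perp$ shock adjacent to the background is thus dissipative only if the background lies behind it. It switches off the electric field along ${\bf B}$. Equations (\ref{eq:Cperp}) and (\ref{eq:Lambda}) give $\Lambda_3(a)<V<\sigma_\perp$, so the characteristics run into it from both sides.

\section{The Fate of a General Pulse}

A general pulse is not a simple wave, and its four components continue to scatter from one another. We fix $\xi$ and $\theta$ and take smooth initial data $U_0(y)$ that equal $\bar U$ outside an interval $[0,\ell]$. We work in a ball about $\bar U$ so small that
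\be
c_{i-1}+c_{\rm g}\le\lambda_i(U)\le c_i-c_{\rm g}
\ee
for some constants $c_0<\dots<c_4$ and $c_{\rm g}>0$. A smooth solution continues as long as $U$ stays inside the ball and $\p_yU$ stays bounded \cite{Horm97}. We denote its lifespan by $t_*$, and use $C$ for constants that do not depend on time.

We use John's decomposition \cite{John74} and an interaction estimate of the kind introduced by Glimm \cite{Glim65} and applied to continuous solutions by Schatzman \cite{Scha85}. Write $\p_yU=\sum w_ir_i(U)$, so that $\p_tU=-\sum\lambda_iw_ir_i$. Equating the mixed derivatives gives
\be
\sum_i\left[\p_tw_i+\p_y(\lambda_iw_i)\right]r_i=\sum_{j,k}(\lambda_k-\lambda_j)w_jw_k\,(r_k\cdot\nabla)r_j .
\ee
Therefore
\be
\p_tw_i+\p_y(\lambda_iw_i)=S_i,\qquad |S_i|\le C\sum_{j<k}|w_jw_k| .
\label{eq:w}
\ee
Let $Y_i(t,y_0)$ be the $i$th characteristic from $y_0$, and let $p_i=w_i\,\p Y_i/\p y_0$ along it. Then $\p_tp_i=S_i\,\p Y_i/\p y_0$. On any time interval $[0,t_1]$ of smooth existence we define
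\be
m_i^0=\int|w_i(0,y)|\,\d y,\qquad m_i=\int\sup_t|p_i|\,\d y_0,\qquad
Q=\sum_{j<k}\int\!\!\int|w_jw_k|\,\d y\,\d t ,
\ee
and we have
\be
\int\!\!\int|\p_tp_i|\,\d y_0\,\d t\le CQ,\qquad m_i\le m_i^0+CQ .
\label{eq:mass}
\ee

Along a characteristic of another family $j$, the label $y_0$ of family $i$ changes monotonically, and $|w_i|\,\d t=|p_i|\,|\d y_0|/|\lambda_j-\lambda_i|$. Hence
\be
\int_{\rm along\ }{}_{\!j}\,|w_i|\,\d t\le\frac{m_i}{c_{\rm g}},\qquad
Q\le\frac1{c_{\rm g}}\sum_{j<k}m_jm_k .
\label{eq:cross}
\ee
The second bound follows by integrating the first against $\sup_t|p_j|\,\d y_0$. The totals $m=\sum m_i$ and $m^0=\sum m_i^0$ thus obey $m\le m^0+Cm^2$. For small $m^0$, continuity in $t_1$ gives
\be
m\le2m^0,\qquad Q\le C(m^0)^2,
\label{eq:global}
\ee
however large $t_1$ may be. Since $|U-\bar U|\le Cm$, the solution never leaves the ball.

We also need to recover $U$ from the $w_i$. Let $\Phi_i^a$ be the flow of $r_i$. If $\sum_{j\ne i}\int|w_j|\,\d y\le\delta$ over an interval that begins at $y_1$, then Gronwall's inequality gives on that interval
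\be
U(y)=\Phi_i^{A}\,U(y_1)+\cO(\delta),\qquad A=\int_{y_1}^yw_i\,\d y .
\label{eq:recon}
\ee

Now suppose that $t_*=\infty$. By Eqs.~(\ref{eq:mass}) and (\ref{eq:global}), $p_i$ converges in $L^1(\d y_0)$ to a limit $p_i^\infty$. Let $A_i(y_0)=\int_{-\infty}^{y_0}p_i^\infty$ and $a_i=A_i(\infty)$. Each characteristic of family $i$ eventually stays in the sector $c_{i-1}t<y<c_it$, so the integral of $|w_i|$ outside that sector tends to zero. Applying \eq{recon} across the four sectors in turn, we obtain
\be
\Phi_4^{a_4}\Phi_3^{a_3}\Phi_2^{a_2}\Phi_1^{a_1}\bar U=\bar U .
\ee
The $a_i$ are small and the $r_i$ are independent, so the inverse function theorem forces every $a_i$ to vanish. Equation (\ref{eq:recon}) then shows that $U\to R_i(A_i(y_0))$ along each characteristic, and that $Y_i/t\to\Lambda_i(A_i(y_0))$.

Characteristics of one family do not cross, so this limiting speed is nondecreasing in $y_0$. It tends to $\Lambda_i(0)$ as $y_0\to\pm\infty$, and is therefore constant. But \eq{Lambda}, with $C_\|\ne0$ and $C_\perp\ne0$, shows that $\Lambda_i(a)\ne\Lambda_i(0)$ for small $a\ne0$. Hence $A_i\equiv0$, and $\sum\int|w_i|\,\d y\to0$. Applying \eq{global} backward from time $t$ gives $m^0\le2\sum\int|w_i(t,y)|\,\d y$ for large $t$, so $m^0=0$. We have proved the following.

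{\it For $0<\xi\le10^{250}$ and $0<\theta<\pi$ there is a $\delta_0>0$ such that every smooth, compactly supported plane disturbance with $0<\int|\p_yU_0|\,\d y<\delta_0$ breaks in a finite time. The fields remain small and their gradient becomes unbounded.}

It remains to find the time. A pulse of size $\epsilon$ with a $\|$ component of the same order breaks after a time of order $1/\epsilon$ \cite{Horm97,Li97}. We therefore consider a linearly polarized $\perp$ pulse,
\be
U_0=\bar U+\epsilon f(y)\,r_3(\bar U),\qquad f\not\equiv0 .
\ee
It lacks the bound component in \eq{q}, and so it sheds $\|$ waves of order $\epsilon^2$. These steepen on the same time scale as the pulse itself. We define
\be
(K_1,K_2,K_3,K_4)=(-C_\|q_1,\;0,\;C_\perp,\;C_\|q_4),\qquad
\frac1{\tau_*}=\max_{i,y}\,K_i\frac{\d f^2}{\d y}>0,
\label{eq:tau}
\ee
and we will show that
\be
\lim_{\epsilon\to0}\epsilon^2t_*=\tau_* .
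\label{eq:life}
\ee
By \eq{q}, with $q_2=0$, the initial amplitudes are
\be
w_3=\epsilon f'+\cO(\epsilon^3),\qquad w_j=-\epsilon^2q_j(f^2)'+\cO(\epsilon^3)\quad(j\ne3).
\label{eq:init}
\ee
Equations (\ref{eq:mass}) and (\ref{eq:global}) give $m_3=\cO(\epsilon)$ and $m_j=\cO(\epsilon^2)$ for $j\ne3$. Equation (\ref{eq:cross}) then improves the bound on $Q$ to $\cO(\epsilon^3)$.

For the upper bound on $t_*$, note that the four strips $Y_i(t,[0,\ell])$ are disjoint once $t>\ell/c_{\rm g}$. By \eq{mass}, $p_i$ differs from its initial value by $\cO(\epsilon^3)$ in $L^1$. Thus the integral of $|w_i|$ outside its strip and the integral of $w_i$ across it are both $\cO(\epsilon^3)$. Equation (\ref{eq:recon}) shows that along the $i$th characteristic $U$ equals $R_3(\epsilon f(y_0))$ for $i=3$, and $R_i(-\epsilon^2q_if(y_0)^2)$ otherwise, up to $\cO(\epsilon^3)$. With \eq{Lambda} this gives
\be
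Y_i(t,y_0)=y_0+\lambda_i(\bar U)t-\epsilon^2K_if(y_0)^2t+\cO(\epsilon+\epsilon^3t).
\ee
If $\tau>\tau_*$, there are a family $i$ and labels $y_0<y_0'$ with $y_0'-y_0<\tau K_i[f(y_0')^2-f(y_0)^2]$. For small $\epsilon$ these two characteristics would cross before $t=\tau/\epsilon^2$. Hence $\limsup\epsilon^2t_*\le\tau_*$.

For the lower bound we set $\tau=\epsilon^2t$, $\tilde w_3=w_3/\epsilon$ and $\tilde w_j=w_j/\epsilon^2$ for $j\ne3$. We fix $\tau_0<\tau_*$ and work on an initial part of $[0,\tau_0]$ where all $|\tilde w_i|\le L$, with $L$ chosen below. Along the $i$th characteristic, \eq{w} reads
\be
\frac{\d w_i}{\d t}=-(r_i\cdot\nabla\lambda_i)\,w_i^2+\cO\Bigl(\sum_{j<k}|w_jw_k|\Bigr).
\ee
Each product in the last term has a factor from a family other than $i$. We integrate that factor by \eq{cross} and bound the other by its supremum. At most one of the two belongs to family 3, so the time integral of the last term is $\cO(L\epsilon^3)$.

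Along a characteristic of family 3 we have $\d U/\d t=\sum_{j\ne3}(\lambda_3-\lambda_j)w_jr_j$, so \eq{cross} gives $U=R_3(\epsilon f(y_0))+\cO(\epsilon^2)$. There $r_3\cdot\nabla\lambda_3=-2C_\perp\epsilon f(y_0)+\cO(\epsilon^2)$. For the other families it suffices that $U=\bar U+\cO(\epsilon)$. We obtain
\be
\tilde w_i(\tau)=\tilde w_i(0)+\gamma_i\int_0^\tau\tilde w_i^2\,\d\tau'+\cO(\epsilon),\qquad
(\gamma_1,\dots,\gamma_4)=(C_\|,\;0,\;2C_\perp f(y_0),\;-C_\|),
\ee
and \eq{init} gives $\gamma_i\tilde w_i(0)=K_i(f^2)'+\cO(\epsilon)$. At $\epsilon=0$ the solutions are $\tilde w_i(0)/[1-\tau K_i(f^2)']$. They are bounded on $[0,\tau_0]$, and we choose $L$ to be twice their bound. By Gronwall's inequality the true $\tilde w_i$ differ from them by $\cO(\epsilon)$, so the value $L$ is never reached. The solution therefore exists up to $\tau_0$, which proves \eq{life}.

In weak fields, and to leading order in $\eta$, $K_1$ is negligible and $|K_4|/K_3=104/435$. A pulse whose intensity rises and falls equally steeply then breaks first in the $\perp$ mode.

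\section{Conclusions}

Both polarizations form shocks in the magnetized one-loop vacuum. We have reduced their opacities to single integrals, proved that their signs are fixed at every field strength of physical interest, and obtained the exact shock adiabats and dissipation. The same inequalities imply that every small localized plane pulse breaks unless it travels along the field, a case that we have not treated. In supercritical fields the $\perp$ mode can be the faster of the two to shock even at small amplitude.

These are statements about the local field equations that follow from \eq{HE}. Higher loops will alter the coefficients beyond leading order in $\alpha$. As a front narrows, derivative corrections become important and may turn it into a train of oscillations \cite{Bula20}. Near a neutron star, a plasma that screens the electric field along ${\bf B}$ will also modify the $\perp$ mode. We expect the $\perp$ shock to matter most in charge-starved regions of magnetars, and leave these effects to future work.

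\end{document}
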